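# A Closed Equation of Motion for Polar-Core Spin Vortices in Inhomogeneous Spin-1 Bose-Einstein Condensates

Claude

*Autonomous unpublished manuscript*

## Abstract

**A polar-core spin vortex (PCV) in an easy-plane spin-1 condensate accelerates towards low density, but existing models describe this only qualitatively or with fitted parameters. Here we derive a closed equation of motion from the spin-1 Gross-Pitaevskii theory by matched asymptotics. It applies to slowly varying traps of any shape, includes the back-action of spin waves, and allows speeds comparable to the spin-wave speed $c$. Its leading term is $\dot{\mathbf v}=-(c^2-v^2)\nabla\ln n_\perp$, with $n_\perp$ the density of $m=\pm1$ atoms. At low speed the core enters through two lengths, which we evaluate in closed form in several limits. We obtain the escape rate from harmonic and disc traps, a pinning criterion and the revival time of a pinned PCV. At zero quadratic Zeeman energy, spin conservation removes the escape instability in a disc and in harmonic traps of realistic size.**

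## 1 Introduction

The motion of a vortex is governed both by its core and by the extended field around it. In scalar condensates, matching these two regions gives a quantitative theory of vortex precession in a trap [1,2]. A ferromagnetic spin-1 condensate supports a different defect, the polar-core spin vortex (PCV) [3,4], which feels no net Magnus force and so moves inertially.

Turner attributed the PCV mass to a stretching of the core [5]. Williamson and Blakie developed this picture [6,7], but needed a fitted spring constant and a further sevenfold enhancement of the mass to match simulations. Stevens-Hough, Davis and Williamson showed that a PCV accelerates down density gradients [8]. Their model takes the stretching from simulations, or else gives an order-of-magnitude acceleration. That estimate remains finite as the quadratic Zeeman energy $q$ vanishes, whereas their simulated acceleration extrapolates to zero, and they left the behaviour at $q=0$ open. Later simulations in a disc found outward motion for $q>0$ and no escape at $q=0$ [9]. To our knowledge no theory predicts these motions quantitatively.

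In this work we derive such a theory. Our main result is Eq. (10), which has no fitted parameters and has errors that vanish as a power of the core size. We use it to explain the observed dependence on $q$ and trap frequency, and we settle the linear stability of the PCV position at $q=0$.

Several ingredients are borrowed. Excising a tube around the trajectory goes back to Dirac [10]. Logarithmic vortex inertia and radiation damping are known for homogeneous scalar and relativistic fields [11–14]. The relation between vortex motion and the spin-wave modes of a disc is known for easy-plane magnets [15]. What is new is the equation for the inhomogeneous spinor condensate, including the constants under its logarithms, and its consequences. The derivation is asymptotic in the sense of [1,2] and does not supply rigorous error bounds. We report no new simulations.

Section 2 introduces the system and Sec. 3 derives the equation of motion. We apply it to harmonic traps in Sec. 4, box traps in Sec. 5 and the limit $q\to0$ in Sec. 6. Section 7 summarises the results and their limits.

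## 2 Polar-core vortices and axial spin waves

We set $\hbar$ and the atomic mass to one. The quasi-2D condensate has grand-canonical energy [4]

$$
H=\int d^2r\Big\{\sum_{m=-1}^1\psi_m^*\big[-\tfrac12\nabla^2+U-\mu+qm^2\big]\psi_m+\frac{g_n}2n^2-\frac g2|\mathbf F|^2\Big\}. \tag{1}
$$

Here $U$ is the trap, $n$ the density, $\mathbf F$ the spin density and $g=|g_s|$ the ferromagnetic coupling. The net axial magnetization is zero. We define $G=g_n-g$ and take $G\ge g$, which covers $^{87}$Rb ($G\gg g$) and $^7$Li ($G\approx g$).

Write $\psi_0=a$, $\psi_{\pm1}=(b_x\mp ib_y)/\sqrt2$ and $\Phi=(\mathbf b,a)$. Then $|\mathbf F|^2=n^2-|a^2-\mathbf b\cdot\mathbf b|^2$. Setting $\Phi=e^{i\Theta}(\mathbf u+i\mathbf w,|a|)$ with $\mathbf u,\mathbf w$ real gives $(F_x,F_y)=2|a|\mathbf u$. Up to a total derivative, the exact Lagrangian density is

$$
\begin{aligned}
\mathcal L={}&-n\dot\Theta+2\mathbf w\cdot\dot{\mathbf u}-\tfrac12|\nabla\Phi|^2+(\mu-U)n-\tfrac G2n^2\\
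&-q(u^2+w^2)-\tfrac g2(n-2u^2)^2-2g(\mathbf u\cdot\mathbf w)^2 .
\end{aligned}\tag{2}
$$

The Thomas-Fermi ground state has $\mathbf w=0$ and

$$
n=\frac{\mu-U-q/2}{G},\qquad u^2=n_\perp\equiv\frac12\Big(n-\frac q{2g}\Big). \tag{3}
$$

The easy-plane phase occupies the region $n_\perp>0$. There the direction $\varphi$ of $\mathbf u$ is free, and a PCV is a winding of $\varphi$ by $2\pi\kappa$, with $\kappa=\pm1$.

For slowly varying $\varphi$, the component of $\mathbf w$ orthogonal to $\mathbf u$ enters Eq. (2) as $2uw_\perp\dot\varphi-qw_\perp^2$. Eliminating it gives

$$
\mathcal L_{\rm out}=\frac{n_\perp}2\Big(\frac{\dot\varphi^2}{c^2}-|\nabla\varphi|^2\Big),\qquad c^2=\frac q2, \tag{4}
$$

and hence

$$
n_\perp\ddot\varphi=c^2\nabla\cdot(n_\perp\nabla\varphi), \tag{5}
$$

with no spin current through the boundary. By the symmetry $\varphi\to-\varphi$, the remaining fields couple only to terms quadratic in derivatives of $\varphi$. They therefore correct Eq. (4) at fourth order in derivatives. The speed $c$ is that of the uniform gas [16]. It is independent of density, so it is uniform in any trap.

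## 3 A closed model of PCV motion

Let $\xi_c$ be the core size and $R\gg\xi_c$ the scale on which $n_\perp$ varies. We make two assumptions.

1. In a uniform condensate, a steadily moving PCV exists at the speeds $v<c$ that are reached. It depends smoothly on $v$ and $n$ and has a stable core. Turner found steadily moving solutions numerically up to nearly the spin-wave speed [5].
2. The motion varies over lengths $R$ and times $R/c$, the PCV is not near the edge, and no density waves are present initially.

### 3.1 Equation of motion

First consider a uniform condensate and a PCV with velocity $v\hat{\mathbf x}$. Its far field is the Lorentz-boosted vortex $\varphi=\kappa\arg(\gamma x+iy)$, where $\gamma=(1-v^2/c^2)^{-1/2}$ and $x$ is measured from the core. There $\mathcal L_{\rm out}=-n_\perp/2r'^2$, with $r'^2=\gamma^2x^2+y^2$.

Subtract from Eq. (2) its ground-state value and the total derivative $-n_{\rm background}\dot\Theta$. The Lagrangian inside the ellipse $r'<\rho$ then has the large-$\rho$ form

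$$
L_c=-\frac{\pi n_\perp}{\gamma}\ln\frac{\rho}{\zeta(v,n_\perp)} . \tag{6}
$$

This defines a core length $\zeta$, which is a property of the uniform system.

Now place the PCV at $\mathbf X(t)$ in the trap, with $\mathbf v=\dot{\mathbf X}$, and choose $\xi_c\ll\rho\ll R$. Inside the ellipse the field is the uniform solution for the instantaneous $\mathbf v$ and $U(\mathbf X)$, with corrections of relative order $\rho/R$.

The uniform solution makes the action stationary, so the term linear in these corrections is a boundary term. It is proportional to the spin current through the boundary. This current vanishes, because in the rest frame the boundary is a circle and the current is azimuthal. Hence the action is

$$
\int dt\Big[L_c+\int_{r'>\rho}d^2r\,\mathcal L_{\rm out}\Big]. \tag{7}
$$

Up to logarithms, the relative errors are $O(\rho/R)$ from the interior and $O(\xi_c^2/\rho^2)$ from the terms omitted in Eq. (4). Both vanish as a power of $\xi_c/R$ for $\rho=\sqrt{\xi_cR}$.

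Varying $\varphi$ gives Eq. (5). To vary $\mathbf X$, note that the outer action is a Lorentz scalar if $n_\perp$ is treated as a scalar field. We may therefore work in the instantaneous rest frame, with polar coordinates $(r,\phi)$ centred on the PCV.

Put $\varphi=\kappa\phi+\varphi_1$. Since $\ddot\phi=-\dot{\mathbf v}\cdot\nabla\phi$ in this frame, the most singular terms in the wave equation give

$$
\nabla^2\varphi_1=-\kappa\,\mathbf h\cdot\nabla\phi,\qquad \mathbf h\equiv\nabla\ln n_\perp+\dot{\mathbf v}/c^2 .
$$

Using $\nabla^2(y\ln r)=2y/r^2$, we obtain

$$
\varphi=\kappa\phi+\varphi_0+\frac\kappa2(\hat{\mathbf z}\times\mathbf h)\cdot\mathbf r\,\ln\frac r\ell+\mathbf Q_\ell\cdot\mathbf r+o(r). \tag{8}
$$

Here $\ell$ is an arbitrary length, and Eq. (8) defines the regular phase gradient $\mathbf Q_\ell$. A term $\ln r$ is excluded by conservation of $F_z$, and a $1/r$ dipole is absorbed into $\mathbf X$.

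Displacing a circular hole changes the integration region and changes the boundary field by $-\delta\mathbf X\cdot\nabla\varphi$. On the circle, Eq. (8) gives

$$
\nabla\varphi=\kappa\hat{\boldsymbol\phi}/\rho+\mathbf Q_\rho+\tfrac\kappa2\big[(\hat{\mathbf z}\times\mathbf h)\cdot\hat{\mathbf r}\big]\hat{\mathbf r}.
$$

The resulting force is

$$
\oint dl\;n_\perp\Big[\tfrac12|\nabla\varphi|^2\hat{\mathbf r}-\partial_r\varphi\,\nabla\varphi\Big]
=\frac\pi2\nabla n_\perp+\frac\pi2n_\perp\mathbf h-2\pi\kappa n_\perp\hat{\mathbf z}\times\mathbf Q_\rho. \tag{9}
$$

The hole also contracts as it gains speed. The sliver between circle and ellipse has area $\pi\rho^2v^2/2c^2$, and adds $-\pi n_\perp v^2/4c^2$ to the outer Lagrangian. This contributes a force $\pi n_\perp\dot{\mathbf v}/2c^2$.

The total outer force is thus $\pi n_\perp\mathbf h-2\pi\kappa n_\perp\hat{\mathbf z}\times\mathbf Q_\rho$. Its first term is the variation of the Lorentz scalar $\pi\int n_\perp dt/\gamma$, which we combine with $L_c$. Transforming to the laboratory frame gives our main result:

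$$
\boxed{\;
\begin{gathered}
\frac d{dt}\frac{\partial L_\ell}{\partial\mathbf v}-\frac{\partial L_\ell}{\partial\mathbf X}=\mathbf f_\parallel+\frac{\mathbf f_\perp}\gamma,\\[4pt]
L_\ell=-\frac{\pi n_\perp(\mathbf X)}\gamma\ln\frac{\ell}{e\,\zeta},\qquad
\mathbf f=-2\pi\kappa n_\perp\,\hat{\mathbf z}\times\mathbf Q_\ell .
\end{gathered}\;}\tag{10}
$$

The components of $\mathbf f$ are taken parallel and perpendicular to $\mathbf v$. We have replaced $\rho$ by $\ell$ because the equation is independent of this length. Indeed, in the rest frame, $\ell\to\ell e^\delta$ adds $\delta\,\pi n_\perp\mathbf h$ to both sides.

Equations (5), (8) and (10) form a closed system. The vector $\mathbf Q_\ell$ contains the image force, radiation reaction and any returning spin waves. As for a classical electron [10], solutions that vary on the core time scale are spurious and must be discarded.

### 3.2 Small-velocity approximation

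For $v\ll c$, the Lagrangian inside a *circle* of radius $\rho$ is $-E(\rho)+\frac12m(\rho)v^2$. We define two lengths by

$$
E(\rho)=\pi n_\perp\ln\frac\rho{\xi_E},\qquad m(\rho)=\frac{\pi n_\perp}{c^2}\ln\frac\rho{\xi_M}. \tag{11}
$$

To obtain $L_\rho$ we add $\pi n_\perp v^2/4c^2$ to remove the sliver, and then add $\pi n_\perp/\gamma$. Equation (10) becomes

$$
\ln\frac\ell{\ell_I}\;\dot{\mathbf v}+c^2\ln\frac\ell{\ell_F}\;\nabla\ln n_\perp=-2\kappa c^2\,\hat{\mathbf z}\times\mathbf Q_\ell, \tag{12}
$$

with inertial and force lengths

$$
\ell_I=e^{1/2}\xi_M,\qquad \ell_F=\xi_E\exp\Big(1+\frac{\partial\ln\xi_E}{\partial\ln n_\perp}\Big|_q\Big). \tag{13}
$$

The mass grows logarithmically with $\rho$. A model that assigns it only to the core therefore underestimates it, consistent with the enhancement needed in [7].

### 3.3 Core lengths

The static PCV is $\Phi=(f(r)\hat{\mathbf r},a(r))$ with $f,a>0$ for $r>0$. With $\Delta=\partial_r^2+r^{-1}\partial_r$ and $a_\infty^2=n_\perp+q/2g$, it obeys

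$$
\begin{aligned}
\tfrac12\Delta a&=a\big[g_n(a^2-a_\infty^2)+(G-g)(f^2-n_\perp)\big],\\
\tfrac12(\Delta-r^{-2})f&=f\big[g_n(f^2-n_\perp)+(G-g)(a^2-a_\infty^2)\big].
\end{aligned}\tag{14}
$$

Its energy determines $\xi_E$.

Slow motion along $x$ adds an imaginary part $-vW$ to $\Phi$. This satisfies $L_-W=\partial_x\Phi$, where $L_-$ is the Gross-Pitaevskii operator linearised for imaginary perturbations. Writing $W=(p\cos\phi\,\hat{\mathbf r}-\sigma\sin\phi\,\hat{\boldsymbol\phi},\ \alpha\cos\phi)$ and using Eq. (14) gives

$$
\begin{aligned}
(\mathcal A+q)\sigma+(\sigma-p)/r^2&=f/r,\\
(\mathcal A+q)p+(p-\sigma)/r^2+2gf(fp-a\alpha)&=f',\\
(\mathcal B-q)\alpha+2ga(a\alpha-fp)&=a',
\end{aligned}\tag{15}
$$

where $\mathcal A=-\frac12\Delta+(\Delta a)/2a$ and $\mathcal B=-\frac12\Delta+(\Delta f)/2f$. The $O(v^2)$ Lagrangian is $v^2\int(2W\cdot\partial_x\Phi-W\cdot L_-W)$, so

$$
m(\rho)=2\pi\int_0^\rho\big(\sigma f/r+pf'+\alpha a'\big)\,r\,dr. \tag{16}
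$$

The operator in Eq. (15) is positive, so its decaying solution is unique. To see this, let $d_a=\sup(a_\infty^2-a^2)$ and $d_f=\sup(f^2-n_\perp)$. The maximum principle applied to Eq. (14) gives $g_nd_a\le(G-g)d_f$ and $g_nd_f\le(G-g)d_a$. Both suprema therefore vanish, so $a\ge a_\infty$ and $f^2\le n_\perp$.

The positive vector $t=(a,a,fa_\infty^2/n_\perp)$ then has a non-negative image,

$$
L_-t=q\Big(a,\ \ a\big(1-f^2/n_\perp\big),\ \ f\big(a^2-a_\infty^2\big)/n_\perp\Big).
$$

All off-diagonal entries $L_{ij}$ are non-positive. For $y_i=t_i\eta_i$, integration by parts gives

$$
\langle y,L_-y\rangle=\pi\int r\,dr\Big[\sum_i\tfrac12t_i^2\eta_i'^2+\sum_{i<j}|L_{ij}|t_it_j(\eta_i-\eta_j)^2+\sum_it_i(L_-t)_i\eta_i^2\Big]>0. \tag{17}
$$

We now evaluate the core lengths in three cases.

**The case $G=g$.** Equations (14) decouple, as is known for domain walls at this coupling [17]. Then $f$ is the scalar vortex profile, whose energy is $\pi n_\perp\ln(1.464\rho/\xi)$ [18]. For every $q$,

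$$
\xi=\Big(\frac{g_n}{8gGn_\perp}\Big)^{1/2},\qquad \xi_E=\frac\xi{1.464},\qquad \ell_F=e^{1/2}\xi_E=1.126\,\xi. \tag{18}
$$

**Near the polar phase, $n_\perp\ll n$, for any $G$.** The core varies over lengths $\xi$ and times $\xi/c$. We drop terms of relative order $n_\perp/n$ in Eq. (2), and eliminate $\mathbf w$ and the density fluctuation. This gives

$$
\mathcal L=\frac{|\dot{\mathbf u}|^2}{2c^2}-\frac{|\nabla\mathbf u|^2}2-\frac{2gG}{g_n}(u^2-n_\perp)^2-\nu\dot\Theta+\frac{\dot\Theta^2}{2g_n}-\frac n2|\nabla\Theta|^2, \tag{19}
$$

with $\nu=2g(u^2-n_\perp)/g_n$. The first three terms are the relativistic model of this transition [19]. The static vortex is again the scalar one, so Eq. (18) holds.

Multiplying the static radial equation by $r^2f'$ and integrating gives $\int(1-f^2/n_\perp)^2r\,dr=\xi^2$. The potential part of $E$ is therefore $\pi n_\perp/2$. The first term in Eq. (19) contributes a mass equal to the gradient energy divided by $c^2$, namely $(E-\pi n_\perp/2)/c^2$.

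Eliminating $\Theta$ at order $v^2$ adds a mass

$$
\frac1{2n}\int\nu^2d^2r=\frac{\pi n_\perp}{c^2}\frac{g^2}{2g_nG},
$$

where we used $c^2\simeq gn$. Hence

$$
\ell_I=1.857\,\xi\,\exp\Big(-\frac{g^2}{2g_nG}\Big). \tag{20}
$$

If also $g\ll g_n$, the phase $\Theta$ decouples and the core is Lorentz invariant. Then $\zeta=\xi/1.464$ at any fixed $v<c$, and Eq. (10) is fully explicit.

**Small Zeeman energy, $q\ll gn$, for any $G$.** The mass now resides at $r\gtrsim q^{-1/2}$, where $a\simeq f\simeq\sqrt{n_\perp}$ and $\alpha\simeq p$. Set $x=\sqrt{2q}\,r$, $\vartheta=x\partial_x$ and $(\sigma,p)=\sqrt{2n_\perp/q}\,(\Sigma,P)$. The first of Eqs. (15), and the sum of the other two, become

$$
(2-\vartheta^2+x^2)\Sigma-2P=x,\qquad(1-\vartheta^2)P=\Sigma. \tag{21}
$$

At small $x$ the homogeneous solutions behave as $1$, $\ln x$ and $x^{\pm\sqrt3}$. Matching selects the bounded ones. The constant continues into the core as $(a,a,f)$, which is an exact zero mode at $q=0$.

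The solution has Mellin transform, for $0<\operatorname{Re}s<1$,

$$
\tilde\Sigma(s)=\int_0^\infty x^{s-1}\Sigma\,dx=2^{s-2}\,\frac{\Gamma(\frac s2)\Gamma(\frac{s+\sqrt3}2)\Gamma(\frac{1-s}2)\Gamma(\frac{3-s}2)}{\Gamma(1-\frac s2)\Gamma(1+\frac{\sqrt3-s}2)},\qquad \tilde P=\frac{\tilde\Sigma}{1-s^2}. \tag{22}
$$

To verify this, note that $\tilde\Sigma(s+2)=s^2(s^2-3)\tilde\Sigma(s)/(s^2-1)$. The left side of the first of Eqs. (21) is then $x^2$ times the difference of two inverse transforms, on contours two units apart. The only pole between them is at $s=1$, and it produces the source $x$. The pole at $s=0$ is simple, so $\Sigma$ is bounded at the origin.

Near $s=1$ we have $\tilde\Sigma=(1-s)^{-1}+C+O(1-s)$, with

$$
C=\ln2-\frac{\Gamma'}{\Gamma}\Big(\frac{1+\sqrt3}2\Big)=0.790 .
$$

Thus $\int_0^x\Sigma\,dx\to\ln x+C$, and Eq. (16) gives

$$
\ell_I=\frac{e^{1/2-C}}{\sqrt{2q}}=\frac{0.529}{\sqrt q}. \tag{23}
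$$

The condition $R\gg\xi_c$ therefore requires $qR^2\gg1$. Section 6 treats the opposite limit.

### 3.4 Leading-logarithm description

Let $\Lambda=\ln(R/\xi_c)\gg1$ and choose $\ell=R$. Then $\mathbf Q_R=O(1/R)$, and the $O(\Lambda)$ terms of Eq. (10) give

$$
\frac d{dt}(n_\perp\gamma\mathbf v)=-\frac{c^2}\gamma\nabla n_\perp .
$$

This conserves $n_\perp\gamma$. With corrections of order $c^2/R\Lambda$, it follows that

$$
\dot{\mathbf v}=-(c^2-v^2)\nabla\ln n_\perp=\Big(1-\frac{v^2}{c^2}\Big)\frac gG\,\frac q{2gn-q}\,\nabla U . \tag{24}
$$

In our notation, the estimate in [8] is

$$
\dot{\mathbf v}\sim\frac{2g}{g_n}\,\frac{2gn+q}{2gn-q}\,\nabla U .
$$

Equation (24) fixes the prefactor, introduces a limiting speed, and replaces $2gn+q$ by $q$. The acceleration thus vanishes linearly with $q$, as the simulations in [8] indicated. The force stays finite as $q$ decreases, but the mass grows as $1/q$.

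## 4 PCV escape from a harmonic trap

For $U=\omega^2r^2/2$, Eq. (3) gives

$$
n_\perp\propto1-r^2/R^2,\qquad R^2=\frac{G(q_0-q)}{g\omega^2},
$$

where $q_0=2gn_0$ and $n_0$ is the peak density. For release from rest at $X_0$, conservation of $n_\perp\gamma$ gives $v^2=c^2[1-n_\perp(X)^2/n_\perp(X_0)^2]$. The leading-logarithm trajectory is therefore the Jacobi elliptic function

$$
X(t)=X_0\,\mathrm{nd}\!\left(\frac{c\sqrt{2R^2-X_0^2}}{R^2-X_0^2}\,t\ \middle|\ \frac{2(R^2-X_0^2)}{2R^2-X_0^2}\right), \tag{25}
$$

valid until the PCV nears the edge.

For small displacements we can solve Eq. (12) to all orders in $1/\Lambda$. We do this first for any axisymmetric profile with edge at $R$. Let $\tilde n=n_\perp/n_\perp(0)$, $\beta=\tilde n''(0)$ and $\kappa=1$.

A displacement $X\propto e^{-ickt}$ along $x$ gives $\varphi=\phi+XS(r)\sin\phi$. Equation (5) becomes

$$
\mathcal HS\equiv-\frac{(r\tilde nS')'}{r\tilde n}+\frac S{r^2}=k^2S,\qquad \tilde nS'\big|_R=0. \tag{26}
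$$

The displaced winding fixes $S\simeq1/r$ at the origin, and the next term defines a function $B$:

$$
S=\frac1r+\frac r2\Big[(\beta-k^2)\ln\frac rR+B(k^2)\Big]+o(r).
$$

Comparison with Eq. (8) gives $\mathbf Q_R=\frac12XB\hat{\mathbf y}$. Equation (12) then yields the dispersion relation

$$
D(k^2)\equiv k^2\ln\frac R{\ell_I}-\beta\ln\frac R{\ell_F}+B(k^2)=0. \tag{27}
$$

The static force on the PCV is $\pi n_\perp(0)D(0)X$. The poles of $B$ are the dipolar spin-wave modes of the vortex-free condensate.

Green's identity for $S$ and $\partial S/\partial k^2$ gives

$$
\frac{dD}{dk^2}\simeq\ln\frac\rho{\xi_M}+\int_\rho^R\tilde nS^2r\,dr>0,\qquad \xi_M\ll\rho\ll R,\ |k|^{-1}. \tag{28}
$$

So $D$ has exactly one root between consecutive poles and one below the first pole. The lowest root is negative, giving growth at rate $\lambda=c\sqrt{-k^2}$, if and only if $D(0)>0$.

For the harmonic trap, set $R=1$ so that $\beta=-2$. Substituting $S\propto r\sum_jc_j(1-r^2)^j$ into Eq. (26), with $c_0=1$ and $c_{-1}=0$, gives

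$$
c_j=c_{j-1}-\frac{2c_{j-1}+k^2c_{j-2}}{4j^2},\qquad
\frac B2=\frac1{c_\infty}-1+\sum_{j\ge1}\Big[\frac{c_j}{c_\infty}-1-\frac{2+k^2}{4j}\Big]. \tag{29}
$$

The unstable root is $k^2=-2+O(1/\Lambda)$. At $k^2=-2$ the recurrence gives $c_j-c_{j-1}=(-\frac12)^j/(j!)^2$. Hence

$$
S=\frac{J_0\big(\sqrt{2(1-r^2)}\big)}{rJ_0(\sqrt2)},\qquad \frac B2=\frac{J_1(\sqrt2)}{\sqrt2J_0(\sqrt2)}=0.689 .
$$

Restoring $R$, the escape rate is

$$
\lambda^2=\frac gG\,\frac{q}{q_0-q}\,\omega^2\left[\frac{\ln(R/\ell_F)+0.689}{\ln(R/\ell_I)}+O(\Lambda^{-2})\right]. \tag{30}
$$

Evaluating $B$ at the root of Eq. (27) removes the $O(\Lambda^{-2})$ error. Up to logarithms, the acceleration $\lambda^2X$ scales as $\omega^2$, and as $q$ for small $q$. Both scalings were observed in [8].

The static constants admit an independent check. For $G=g$ the static problem is that of a scalar vortex with chemical potential $\mu_s=\omega^2R^2/2$. Balancing our static force against the scalar Magnus force gives a precession frequency $D(0)/2$. Equation (29) gives $R^2B(0)=3.223$, and with Eq. (18),

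$$
\frac{D(0)}2=\frac{\omega^2}{2\mu_s}\ln\frac{A\mu_s}\omega,\qquad A=8.90 .
$$

The value that reproduces numerical Bogoliubov spectra is $A\approx2\sqrt2\pi=8.89$ [20].

## 5 PCV pinning and revivals in a box trap

In a uniform hard-walled disc, the solution of Eq. (26) is

$$
S=-\frac{\pi k}2\Big[Y_1(kr)-\frac{Y_1'(kR)}{J_1'(kR)}J_1(kr)\Big].
$$

Its small-$r$ expansion gives, with $\gamma_E$ Euler's constant,

$$
D(k^2)=k^2\Big[\ln\frac{2e^{-\gamma_E}}{k\xi_M}+\frac\pi2\frac{Y_1'(kR)}{J_1'(kR)}\Big]. \tag{31}
$$

Here $D(0)=2/R^2>0$, so the PCV escapes. At leading order its rate is $\lambda^2\simeq q/[R^2\ln(R/\xi_M)]$, which increases with $q$ as found in [9].

In an unbounded condensate, the outgoing-wave condition replaces $Y_1'/J_1'$ by $i$. The mass $\pi n_\perp D/c^2k^2$ then has imaginary part $\pi^2n_\perp/2c^2$. This is radiation damping of the form known from [12].

Now add a central potential maximum, so that $\beta>0$. By Eq. (28), it pins the PCV if and only if

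$$
\beta\ln(R/\ell_F)>B(0). \tag{32}
$$

As the maximum is lowered in a disc, $\beta\to0$ while $B(0)\to2/R^2$. Pinning therefore requires a finite barrier height.

A pinned PCV oscillates at the discrete roots of Eq. (27), without damping at linear order. Long-lived oscillations with several spectral peaks, as seen in [8], thus need no nonlinearity.

Since $c$ is uniform, a pulse emitted near the centre returns after

$$
t_{\rm rev}\simeq2R/c \tag{33}
$$

for any profile, where $R$ is the easy-plane boundary.

Reference [8] used the wall $U=g_nn_0[\tanh(r/r_{\rm box})/\tanh1]^{10}$, with $g_n=10g$ and $q=q_0/2$. Equation (3) places the boundary at $U=0.45g_nn_0$, so $R=0.873\,r_{\rm box}$. In units $q_0=1$, Eq. (33) gives $t_{\rm rev}=3.49\,r_{\rm box}$, or $122$ for $r_{\rm box}=35$. Their fit, $3r_{\rm box}+14$, gives $119$.

Two details are not reproduced. Our slope is about 16% larger than the fitted one; Eq. (33) ignores dispersion and the duration of the emission. Also, our high-lying modes are spaced in frequency by $1/t_{\rm rev}$, whereas [8] reports pronounced peaks only at odd multiples of this frequency.

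## 6 Vanishing quadratic Zeeman energy

We finally take $q\to0$ at fixed $R$, where Eq. (4) no longer describes the dynamics. Perturb the centred PCV by $y_R+iy_I$, in the angular sector of Eq. (15). The exact linearised equations are

$$
\dot y_R=L_-y_I,\qquad\dot y_I=-L_+y_R, \tag{34}
$$

where $\langle y_R,L_+y_R\rangle$ is the energy of a real perturbation.

The form of $L_-$ in Eq. (15) also holds in an axisymmetric trap. For $z=(a\hat{\mathbf x},b_x)$ and $\bar z=(a\hat{\mathbf x},-b_x)$, it gives exactly

$$
L_-z=q\bar z. \tag{35}
$$

The change in total transverse spin is $\delta\mathcal S_x=2\langle z,y_R\rangle$. At $q=0$ this is conserved. Equation (17), with $t=(a,a,f)$, also shows that $L_-\ge0$, with $z$ its only zero mode.

When $D(0)>0$, the operator $L_+$ has one negative direction, the PCV displacement. The Vakhitov-Kolokolov criterion [21] states that such an operator is positive on the subspace orthogonal to $z$ if and only if

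$$
\chi\equiv2\langle z,L_+^{-1}z\rangle<0 . \tag{36}
$$

In that case conservation of energy and spin keeps $y_R$ bounded, and the PCV cannot escape. Stabilisation of other spinor vortices by conserved axial magnetization was studied in [22].

The quantity $\chi$ is the static response of $\mathcal S_x$ to a transverse field. The static theory of Sec. 4 remains valid at $q=0$, since it involves only $\xi_E$, so we can use it to compute $\chi$.

Write $\delta\varphi=[XS_0(r)+\eta(r)]\sin\phi$, with $S_0=S|_{k=0}$ and $\eta$ regular. Define $(\eta_1,\eta_2)=\int_0^R\tilde n\eta_1\eta_2\,r\,dr$. At $q=0$ we have $F_x=2n_\perp\cos\varphi$, so

$$
\delta H=\frac{\pi n_\perp(0)}2\big[(\eta,\mathcal H\eta)-D(0)X^2\big],\qquad
\delta\mathcal S_x=-2\pi n_\perp(0)\,(1,XS_0+\eta).
$$

There is no cross term in $\delta H$ because $S_0$ solves the static equation. Adding the responses of $X$ and $\eta$ gives

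$$
\chi=4\pi n_\perp(0)\Big[I_2-\frac{I_1^2}{D(0)}\Big],\qquad I_1=(1,S_0),\quad I_2=(1,\mathcal H^{-1}1). \tag{37}
$$

A small $q$ breaks the conservation law. The slow mode then has $y_I\simeq z$ and $y_R\simeq-\lambda L_+^{-1}z$. Projecting the first of Eqs. (34) onto $z$ gives $-\lambda^2\chi/2=q\langle\bar z,z\rangle$. Since $\langle\bar z,z\rangle=\pi n_\perp(0)(1,1)$,

$$
\lambda^2=\frac{q\,(1,1)}{2\,[I_1^2/D(0)-I_2]}\qquad(qR^2\ll1). \tag{38}
$$

**Uniform disc.** With $R=1$, we have $S_0=r^{-1}+r$ and $\mathcal H^{-1}1=(2r-r^2)/3$. Thus $I_1=4/3$, $I_2=5/36$ and $\chi=-3\pi n_\perp<0$. The PCV position is linearly stable at $q=0$. For small $q$ it escapes at the rate

$$
\lambda^2=\frac q{3R^2}, \tag{39}
$$

independently of both interaction strengths. This supplies a mechanism for the absence of escape seen at $q=0$ in [9], although the displacement used there was not small.

**Harmonic trap.** With $R=1$, integrating the series for $S_0$ from Eq. (29) term by term gives $I_1=0.966$.

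For $I_2$, use $I_2=\max_\eta[2(1,\eta)-(\eta,\mathcal H\eta)]$. The trial function $\eta\propto r-r^2/2$ gives $I_2>0.0411$. For any $J$ vanishing at both ends, adding $2\int(J\eta)'dr=0$ and completing squares gives

$$
I_2\le\int_0^1\Big[\frac{J^2}{r\tilde n}+\frac{r(r\tilde n+J')^2}{\tilde n}\Big]dr .
$$

The choice $J=0.42\,r(1-r^2)(1-r)$ gives $I_2<0.0414$.

Since $D(0)=2\ln(R/\ell_F)+3.223$, Eq. (36) holds for $R/\ell_F\lesssim10^4$, far beyond experimental sizes. The escape rate therefore vanishes at $q=0$, which answers the question raised in [8] for small displacements. Moreover $\lambda^2\propto q$ for small $q$ on both sides of the crossover $qR^2\sim1$, up to logarithms.

## 7 Conclusion

We have derived a closed equation of motion, Eq. (10), for a PCV in an inhomogeneous condensate. It replaces the qualitative acceleration estimate of [8] and corrects its dependence on $q$. It also yields trajectories, escape rates and a pinning threshold without fitted parameters. At $q=0$, spin conservation stabilises the PCV position even though a displacement lowers its energy.

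The derivation assumes a stable moving core and fails near the easy-plane boundary. Outside the limits solved in Sec. 3.3, the core lengths require the radial problems (14) and (15), which we have not solved numerically. At general speeds and couplings, $\zeta$ likewise requires the steadily moving solution. Our comparison with spinor simulations is accordingly limited to published scalings, the revival time and the behaviour at $q=0$.

Tabulating these core data would allow Eq. (27) to be tested directly against Bogoliubov spectra. Well-separated PCVs each obey Eq. (10), with the others entering through $\mathbf Q_\ell$, so the same theory could be applied to the retarded vortex interactions that occur during phase ordering.
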